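\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Arg}{Arg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quadratic forms and spectral averaging]
{$SL_2(\bbR)$, Binary Quadratic Forms, \\ and the Averaging of Spectral Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gesztesy and Makarov on averaging
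a Herglotz measure, and separately its absolutely continuous, singular
continuous, and pure point parts, along a one-parameter subgroup of
$SL_2(\bbR)$. The Aronszajn--Donoghue analysis of point masses is replaced
by the observation that the set which carries them is the set where a
certain quadratic form in two variables is nonzero. The group acts on
this form by a change of variables. The only function theory we quote is
the Herglotz representation, with its inversion formula, and the almost
everywhere existence of boundary values. We also correct the explicit
formulas for hyperbolic subgroups.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

The spectral measures $\mu_t$ of a family of self-adjoint operators can
change type abruptly as $t$ varies, and yet their integral over $t$ is
often absolutely continuous with an explicit density. Gesztesy and
Makarov \cite{GM04} proved this for the measures of the Herglotz
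functions $M_t=g_t\circ M_0$, where $\{g_t\}_{t\in\bbR}$ is any
one-parameter group of automorphisms of the upper half-plane $\bbC_+$
that does not fix $\infty$. The two standard examples are
\begin{equation}
g_t(w)=\frac{w}{tw+1} \quad\text{and}\quad
g_t(w)=\frac{w\cos t-\sin t}{w\sin t+\cos t}.
\end{equation}
They describe rank-one perturbations and the self-adjoint extensions of
an operator with deficiency indices $(1,1)$, respectively. The main
theorem of \cite{GM04} says moreover that the averages of $\mu_t^{ac}$,
$\mu_t^{sc}$, and $\mu_t^{pp}$ are the restrictions of the average of
$\mu_t$ to three sets $\cA$, $\cS$, and $\cP$ that depend only on $M_0$.

This note contains the following. (Statements in \cite{GM04} are cited
from the arXiv version, dated April 19, 2002.)

\smallskip
\noindent $\bullet$ A proof, by completing a square, that $\cP$ is
invariant under $SL_2(\bbR)$. \\
$\bullet$ A complete proof of the main theorem
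\cite[Theorem 3.14]{GM04}, including the formula for the density
\cite[Theorem 3.3]{GM04}. \\
$\bullet$ The averages over the whole group \cite[Theorem 3.17]{GM04},
with a correction in the hyperbolic case.
\smallskip

Here is the idea. A point $\lambda$ belongs to $\cP(M)$ when one of the
two quantities $\eps\Im M$ and $\eps/\Im M$, evaluated at
$\lambda+i\eps$, has a positive limit as $\eps\downarrow0$. Neither
condition is invariant by itself. But the two quantities are the
coefficients of the squares in
\begin{equation} \label{square}
\eps\,\frac{|xM+y|^2}{\Im M}
=(\eps\Im M)\,x^2+\frac{\eps}{\Im M}\,(y+x\Re M)^2,
\quad (x,y)\in\bbR^2.
\end{equation}
This quadratic form turns out to decrease as $\eps\downarrow0$, and
$\cP(M)$ is the set where its limit is not the zero form. Replacing $M$
by $g\circ M$ only changes the variables $(x,y)$ linearly.

We turn to earlier work. Spectral averaging goes back to Javrjan (see
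\cite{Ja71}) and to Birman and Solomyak \cite{BS75}. Aleksandrov
\cite{Al87} averaged the singular parts separately, and del Rio, Simon,
and Stolz \cite{DSS94} treated all three parts in the rank-one case,
following Simon and Wolff \cite{SW86}. A detailed history is given in
\cite{GM04}. For perturbations of higher rank see Liaw and Treil
\cite{LT20} and Liaw, Saksman, and Treil \cite{LST26}.

For the average of the whole measure a short argument is well known: one
integrates Poisson integrals with respect to $t$ (see \cite{SW86},
\cite{Si95}, and Marx \cite{Ma11}). We use that argument, together with
the logarithmic derivative identity of \cite[Lemma 2.6]{GM04}, which we
rederive. This already removes the exponential representation and the
four-step approximation in \cite[Lemmas 3.2 and 3.6]{GM04}, and we claim
no novelty for it.

Our simplification of the known proofs lies in the separation of the
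three types. The usual tool for this is the theory of Aronszajn
\cite{Ar57} and Donoghue \cite{Do65}, presented concisely in
\cite{Si95}. It locates the singular part by de la Vall\'ee Poussin's
theorem. For point masses it shows that $M$ has a real boundary value and
a boundary derivative wherever $\eps^{-1}\Im M$ stays bounded, and then
distinguishes cases according to whether $M$ or $g\circ M$ becomes
infinite there. This is the route of \cite[Lemmas 3.7 and
3.9--3.11]{GM04}, where the last lemma is stated without proof. The
invariance of $\cP$ can also be taken from the Julia--Carath\'eodory
theorem, as $\cP$ is the Julia spectrum in the terminology of Pascoe and
Tully-Doyle \cite{PT21}. Our proof of invariance (Lemma \ref{l3.1}) needs
no boundary value, no derivative, and no case distinction on $g$. The
correspondence between points of $\bbC_+$ and positive binary forms is
classical, but we have not seen it used in this way. Invariance reduces
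the remaining work to a statement about one measure (Lemma \ref{l3.2}).
There, in place of de la Vall\'ee Poussin's theorem, it is enough to cover
a set by short intervals, as in the easy half of the Rogers--Taylor
theorem \cite{RT59} (cf.\ \cite{DJLS96}).

Section \ref{s2} fixes notation, states the classical facts we use, and
integrates $\Im g_t$. Section \ref{s3} proves the two lemmas just
mentioned and then the averaging theorems.

\section{Preliminaries on Herglotz functions and on $SL_2(\bbR)$}
\label{s2}

A Herglotz function is an analytic map $M\colon\bbC_+\to\bbC_+$. We write
$|\Delta|$ for the Lebesgue measure of $\Delta$, and ``a.e.'' refers to
this measure. Apart from basic measure theory, we quote only the
following (see, e.g., \cite[Sect.\ 2]{GT00}).

\begin{theorem} \label{t2.1}
$(i)$ The Herglotz functions are the functions
\begin{equation} \label{herg}
M(z)=Az+B+\int_\bbR d\mu(s)\bigg(\frac{1}{s-z}-\frac{s}{1+s^2}\bigg),
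\end{equation}
where $A\ge0$, $B\in\bbR$, $\mu$ is a Borel measure with
$\int_\bbR d\mu(s)(1+s^2)^{-1}<\infty$, and $A$ and $\mu$ do not both
vanish. One has $A=\lim_{\eta\uparrow\infty}\eta^{-1}\Im M(i\eta)$ and
\begin{equation} \label{inv}
\mu((\lambda_1,\lambda_2])=\lim_{\delta\downarrow0}\lim_{\eps\downarrow0}
\frac1\pi\int_{\lambda_1+\delta}^{\lambda_2+\delta}d\lambda\,
\Im M(\lambda+i\eps).
\end{equation}
$(ii)$ $($Fatou$)$ Every Herglotz function has a finite limit
$M(\lambda+i0)=\lim_{\eps\downarrow0}M(\lambda+i\eps)$ for a.e.\
$\lambda\in\bbR$.
\end{theorem}

The imaginary part of \eqref{herg} reads
\begin{equation} \label{pois}
\Im M(\lambda+i\eps)=A\eps
+\int_\bbR d\mu(s)\,\frac{\eps}{(s-\lambda)^2+\eps^2}.
\end{equation}
It shows that
\begin{equation} \label{mono}
\eps\Im M(\lambda+i\eps) \ \text{ and } \
\frac{\eps}{\Im M(\lambda+i\eps)} \ \text{ are nondecreasing in $\eps>0$,}
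\end{equation}
and that the first of these tends to $\mu(\{\lambda\})$ as
$\eps\downarrow0$. As in \cite{GM04}, put
\begin{align}
\cA(M)&=\big\{\lambda\in\bbR \,\big|\, M(\lambda+i0)
\text{ exists and lies in }\bbC_+\big\}, \notag\\
\cP(M)&=\big\{\lambda\in\bbR \,\big|\,
\lim_{\eps\downarrow0}\eps\Im M(\lambda+i\eps)\in(0,\infty)\big\}
\label{sets}\\
&\quad\cup\big\{\lambda\in\bbR \,\big|\,
\lim_{\eps\downarrow0}\eps^{-1}\Im M(\lambda+i\eps)\in(0,\infty)\big\},
\notag\\
\cS(M)&=\bbR\setminus(\cA(M)\cup\cP(M)). \notag
\end{align}
These sets are Borel, since the limits may be taken along rational
$\eps$. They are disjoint, since $\Im M(\lambda+i\eps)$ tends to $\infty$
or to $0$ on $\cP(M)$.

A matrix
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\bbR)$
acts on $\bbC_+$ by $g(w)=(aw+b)/(cw+d)$, and on row vectors
$v=(x,y)\in\bbR^2$ by $v\mapsto vg$. To $w\in\bbC_+$ we attach the
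positive quadratic form $Q_w(x,y)=|xw+y|^2/\Im w$. Using
$\Im g(w)=|cw+d|^{-2}\Im w$, one has
\begin{equation} \label{Q}
Q_{g(w)}(v)=Q_w(vg), \qquad Q_w(0,1)=\frac{1}{\Im w}, \qquad
\min_{y\in\bbR}Q_w(1,y)=\Im w.
\end{equation}

\begin{hypothesis} \label{h2.2}
Let $\alpha,\beta,\gamma\in\bbR$ with $\gamma\ne0$, and let
\begin{equation}
X=\begin{pmatrix}\beta&\alpha\\ \gamma&-\beta\end{pmatrix}, \quad
g_t=e^{tX}=\begin{pmatrix}a_t&b_t\\c_t&d_t\end{pmatrix}, \quad
\omega=\sqrt{|\det(X)|}.
\end{equation}
Let $T=(t_1,t_2)$, where $-\infty\le t_1<t_2\le\infty$.
\end{hypothesis}

Since $X^2=-\det(X)I_2$, one has $e^{tX}=C_tI_2+S_tX$ with
\begin{equation} \label{CS}
(C_t,S_t)=\begin{cases}
(\cos\omega t,\ \omega^{-1}\sin\omega t) &\text{if }\det(X)>0
\text{ (case I)},\\
(1,\ t) &\text{if }\det(X)=0\text{ (case II)},\\
(\cosh\omega t,\ \omega^{-1}\sinh\omega t) &\text{if }\det(X)<0
\text{ (case III)}.
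\end{cases}
\end{equation}
In case I, $g_t(w)$ has period $\pi/\omega$ in $t$. The full parameter
interval is therefore $T_X=(-\pi/(2\omega),\pi/(2\omega))$ in case I and
$T_X=\bbR$ otherwise. For $w\in\bbC_+$, let $\theta_t(w)$ be the argument
of $c_tw+d_t\ne0$ that is continuous in $t$ and vanishes at $t=0$. The
principal argument is denoted by $\Arg\in(-\pi,\pi]$.

\begin{lemma} \label{l2.3}
Assume Hypothesis \ref{h2.2}. Then
\begin{equation} \label{h}
h_T(w):=\frac1\pi\int_T dt\,\Im g_t(w)
=\frac{\theta_{t_2}(w)-\theta_{t_1}(w)}{\pi\gamma}, \quad w\in\bbC_+,
\end{equation}
where $\theta_{\pm\infty}$ are understood as limits. The function $h_T$
is bounded, except when $T$ is unbounded in case I, where
$h_T\equiv\infty$. With $m=\gamma w-\beta$,
\begin{equation} \label{hX}
|\gamma|\,h_{T_X}(w)=\begin{cases}
1 &\text{in cases I and II},\\
\frac1\pi\big|\Arg\frac{\omega+m}{\omega-m}\big| &\text{in case III}.
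\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
The bottom row of $\frac{d}{dt}e^{tX}=Xe^{tX}$ gives
$(\dot c_tw+\dot d_t)/(c_tw+d_t)=\gamma g_t(w)-\beta$. Thus
$\dot\theta_t(w)=\gamma\Im g_t(w)$, which is \eqref{h}. On an interval
free of zeros of $c_t=\gamma S_t$, the point $c_tw+d_t$ is never real, so
$\theta_t(w)$ varies by at most $\pi$. Hence $h_T$ is bounded if $T$
contains only finitely many zeros of $S_t$, and this fails only for
unbounded $T$ in case I.

For $t\in T_X$ one has $C_t>0$ and $c_tw+d_t=C_t(1+\tau m)$, where
$m\notin\bbR$ and $\tau=S_t/C_t$ increases with $t$. In cases I and II,
$1+\tau m$ traverses a whole line, which subtends the angle $\pi$ at the
origin. In case III it traverses the segment from $1-m/\omega$ to
$1+m/\omega$. This proves \eqref{hX}. In case I each period thus
contributes $1/|\gamma|$ to $h_T$, so $h_T\equiv\infty$ for unbounded $T$.
\end{proof}

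\section{Invariant sets and averaged measures} \label{s3}

We begin with the main step.

\begin{lemma} \label{l3.1}
Let $M$ be a Herglotz function and $g\in SL_2(\bbR)$. Then
\begin{equation}
\cA(g\circ M)=\cA(M),\quad \cP(g\circ M)=\cP(M),\quad
\cS(g\circ M)=\cS(M).
\end{equation}
\end{lemma}
\begin{proof}
As $g$ is a homeomorphism of $\bbC_+$, only $\cP$ needs an argument. Fix
$\lambda\in\bbR$ and let $q_\eps=\eps Q_{M(\lambda+i\eps)}$ be the form
\eqref{square}. Each $v\ne0$ equals $(0,1)f$ for some $f\in SL_2(\bbR)$,
and then $q_\eps(v)=\eps/\Im(f\circ M)(\lambda+i\eps)$ by \eqref{Q}.
Applying \eqref{mono} to the Herglotz function $f\circ M$, we see that
$q_\eps$ decreases pointwise, as $\eps\downarrow0$, to a nonnegative
quadratic form $q$. Since two infima commute, \eqref{Q} gives
\begin{equation} \label{key}
q(0,1)=\inf_{\eps>0}\frac{\eps}{\Im M(\lambda+i\eps)}, \qquad
\inf_{y\in\bbR}q(1,y)=\inf_{\eps>0}\eps\Im M(\lambda+i\eps).
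\end{equation}
By \eqref{mono} and \eqref{sets}, $\lambda\notin\cP(M)$ if and only if
both numbers in \eqref{key} vanish. That happens only for $q=0$, because
a nonnegative form with $q(0,1)=0$ is a multiple of $x^2$. Hence
\begin{equation}
\lambda\in\cP(M) \ \text{ if and only if } \ q\ne0.
\end{equation}
By \eqref{Q}, the limit form of $g\circ M$ is $v\mapsto q(vg)$, which is
zero exactly when $q$ is.
\end{proof}

The next lemma is classical and concerns a single measure.

\begin{lemma} \label{l3.2}
Let $M$ be a Herglotz function with measure $\mu$. Then $\mu^{ac}$,
$\mu^{sc}$, and $\mu^{pp}$ are the restrictions of $\mu$ to $\cA(M)$,
$\cS(M)$, and $\cP(M)$, respectively.
\end{lemma}
\begin{proof}
We claim that for $k>0$ and any Borel set $\Delta$,
\begin{equation} \label{cover}
\mu(\Delta)\le2k|\Delta| \quad\text{if}\quad
\limsup_{\eps\downarrow0}\Im M(\lambda+i\eps)<k
\text{ for all }\lambda\in\Delta.
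\end{equation}
Indeed, $\Delta$ is the increasing union of the Borel sets $\Delta_n$ of
those $\lambda\in\Delta$ with $\Im M(\lambda+i\eps)\le k$ for all
$\eps\le1/n$. If an interval $J$ of length $\eps\le1/n$ contains a point
$\lambda\in\Delta_n$, then \eqref{pois} gives
$\mu(J)\le2\eps\Im M(\lambda+i\eps)\le2k|J|$. Covering $\Delta_n$ by such
intervals yields $\mu(\Delta_n)\le2k|\Delta_n|$, and \eqref{cover}
follows.

Taking $k=1,2,\dots$ in \eqref{cover} shows that $\mu$ is absolutely
continuous on $\cA(M)$. Letting $k\downarrow0$ for bounded subsets of
$Z=\{\lambda \,|\, \lim_{\eps\downarrow0}\Im M(\lambda+i\eps)=0\}$ shows
that $\mu(Z)=0$. The complement of $\cA(M)\cup Z$ is Lebesgue null by
Theorem \ref{t2.1}\,$(ii)$. So the restriction of $\mu$ to $\cA(M)$ is
$\mu^{ac}$. The set $\cP(M)$ consists of the atoms of $\mu$ and a subset
of $Z$, so the restriction to $\cP(M)$ is $\mu^{pp}$. What remains is
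$\mu^{sc}$.
\end{proof}

We can now prove the theorem of Gesztesy and Makarov.

\begin{theorem} \label{t3.3}
Assume Hypothesis \ref{h2.2}. Let $M_0$ be a Herglotz function and
$\mu_t$ the measure of $M_t=g_t\circ M_0$. Then the limit
\begin{equation} \label{xi}
\xi_T(\lambda)=\lim_{\eps\downarrow0}h_T(M_0(\lambda+i\eps))
\end{equation}
exists for a.e.\ $\lambda$. It is bounded, except when $T$ is unbounded
in case I, where $\xi_T\equiv\infty$. Let $\mu_T$ be the absolutely
continuous measure $\xi_T(\lambda)\,d\lambda$. For every Borel set
$\Delta\subseteq\bbR$, the four integrands below are Borel functions of
$t$, and
\begin{equation} \label{main}
\begin{aligned}
\int_T dt\,\mu_t(\Delta)&=\mu_T(\Delta), &
\int_T dt\,\mu_t^{ac}(\Delta)&=\mu_T(\Delta\cap\cA(M_0)),\\
\int_T dt\,\mu_t^{sc}(\Delta)&=\mu_T(\Delta\cap\cS(M_0)),\quad &
\int_T dt\,\mu_t^{pp}(\Delta)&=\mu_T(\Delta\cap\cP(M_0)).
\end{aligned}
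\end{equation}
In particular, $\mu_t^{sc}=0$ for a.e.\ $t$ if $|\cS(M_0)|=0$, and
$\mu_t^{pp}=0$ for a.e.\ $t$ if $|\cP(M_0)|=0$. If $T$ is bounded, the
Herglotz function $\int_T dt\,M_t$ has measure $\mu_T$ and no linear
term.
\end{theorem}
\begin{proof}
By Theorem \ref{t2.1}\,$(i)$, the linear coefficient $A_t$ of $M_t$ and
the numbers $\mu_t((\lambda_1,\lambda_2])$ are (iterated) limits of
continuous functions of $t$. By Dynkin's $\pi$--$\lambda$ theorem,
applied in each interval $(-n,n]$, the function $t\mapsto\mu_t(\Delta)$
is then Borel for every Borel set $\Delta$. So
$\nu(\Delta)=\int_T dt\,\mu_t(\Delta)$ defines a measure, and
\eqref{pois} and Tonelli's theorem give
\begin{equation} \label{ton}
\pi h_T(M_0(\lambda+i\eps))=\eps\int_T dt\,A_t
+\int_\bbR d\nu(s)\,\frac{\eps}{(s-\lambda)^2+\eps^2}.
\end{equation}

Suppose $h_T$ is bounded. Then \eqref{ton} forces $\int_T dt\,A_t=0$ and
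$\int_\bbR d\nu(s)(1+s^2)^{-1}<\infty$. Thus $\pi h_T\circ M_0=\Im N$ for
a Herglotz function $N$ with measure $\nu$ and no linear term. The limit
\eqref{xi} exists a.e.\ by Theorem \ref{t2.1}\,$(ii)$, and $\nu=\mu_T$ by
\eqref{inv} and bounded convergence. For bounded $T$, the analytic
functions $N$ and $\int_T dt\,M_t$ have the same imaginary part, so they
differ by a real constant. If $T$ is unbounded in case I, cut it into
infinitely many periods. Each contributes $|\Delta|/|\gamma|$ to
$\nu(\Delta)$ by what was just proved, and again $\nu=\mu_T$.

This is the first identity in \eqref{main}. By Lemmas \ref{l3.1} and
\ref{l3.2}, $\mu_t^{ac}$, $\mu_t^{sc}$, and $\mu_t^{pp}$ are the
restrictions of $\mu_t$ to the Borel sets $\cA(M_0)$, $\cS(M_0)$, and
$\cP(M_0)$, which do not depend on $t$. Intersecting $\Delta$ with these
sets gives the remaining assertions.
\end{proof}

\begin{remark}
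Taking $T$ with endpoints $0$ and $t$ shows that
$\xi_t(\lambda)=\pi^{-1}\lim_{\eps\downarrow0}
\theta_t(M_0(\lambda+i\eps))$ exists a.e. This is the spectral shift
function of \cite{GM04}, and for bounded $T$, \eqref{h} gives the density
in the form $\xi_T=(\xi_{t_2}-\xi_{t_1})/\gamma$ used there. For
unbounded $T$ the real part of $\int_T dt\,M_t$ may diverge, which is why
we define $\mu_T$ through the imaginary part.
\end{remark}

Averaging over the whole group is the special case $T=T_X$.

\begin{theorem} \label{t3.5}
Assume the hypotheses of Theorem \ref{t3.3} with $T=T_X$. \\
$(i)$ If $\det(X)\ge0$, then $|\gamma|\xi_T=1$. Multiplied by $|\gamma|$,
the four averages in \eqref{main} are $|\Delta|$,
$|\Delta\cap\cA(M_0)|$, $|\Delta\cap\cS(M_0)|$, and
$|\Delta\cap\cP(M_0)|$. \\
$(ii)$ If $\det(X)<0$, put $m_0(\lambda)=\gamma M_0(\lambda+i0)-\beta$.
Then \eqref{main} holds with
\begin{equation} \label{hyp}
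|\gamma|\,\xi_T(\lambda)=\frac1\pi
\bigg|\Arg\frac{\omega+m_0(\lambda)}{\omega-m_0(\lambda)}\bigg|
\ \text{ for a.e.\ }\lambda\in\bbR.
\end{equation}
If $\cR(M_0)$ is the set where $m_0(\lambda)$ exists, is real, and
satisfies $|m_0(\lambda)|>\omega$, then
\begin{equation} \label{hypsing}
\begin{aligned}
|\gamma|\int_\bbR dt\,\mu_t^{sc}(\Delta)
&=|\Delta\cap\cS(M_0)\cap\cR(M_0)|,\\
|\gamma|\int_\bbR dt\,\mu_t^{pp}(\Delta)
&=|\Delta\cap\cP(M_0)\cap\cR(M_0)|.
\end{aligned}
\end{equation}
\end{theorem}
\begin{proof}
Insert \eqref{hX} into \eqref{xi}. This gives $(i)$. For $(ii)$, apply
Theorem \ref{t2.1}\,$(ii)$ to $M_0$ and to the two Herglotz functions
$(\gamma^{-1}(\beta\pm\omega)-M_0)^{-1}$. It shows that a.e.\
$m_0(\lambda)$ exists, is finite, and differs from $\pm\omega$. Since
$|\Arg|$ is continuous on $\bbC\setminus\{0\}$, \eqref{hyp} follows. For
a.e.\ $\lambda\notin\cA(M_0)$ the value $m_0(\lambda)$ is real, and then
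\eqref{hyp} equals $1$ if $|m_0(\lambda)|>\omega$ and $0$ if
$|m_0(\lambda)|<\omega$. This gives \eqref{hypsing}.
\end{proof}

\begin{remark}
Part $(ii)$ differs from \cite[Theorem 3.17\,$(iii)$]{GM04} in the
version cited. There the density has $2\omega/\pi$ in place of $\omega$,
and $\cR(M_0)$ is defined by $|m_0(\lambda)|<2\omega/\pi$. The change is
necessary. Take $\alpha=\gamma=1$, $\beta=0$, and $M_0(z)=z$, so that
$\omega=1$, $m_0(\lambda)=\lambda$, and $\cP(M_0)=\bbR$. For $t\ne0$,
$\mu_t$ is a single atom of mass $(\sinh t)^{-2}$ at $-\coth t$. The
substitution $\lambda=-\coth t$ gives
$\int_\bbR dt\,\mu_t^{pp}(\Delta)=|\Delta\setminus[-1,1]|$, as in
\eqref{hypsing}, rather than $|\Delta\cap(-2/\pi,2/\pi)|$. The conclusion
of \cite{GM04} that hyperbolic averages depend on $M_0$ is unaffected.
\end{remark}

\end{document}
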